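\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Ve}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
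\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spa}{span}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Umbilical submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the umbilical submanifolds of dimension $m\geq 2$ of all Riemannian symmetric spaces, modulo the totally geodesic ones. They form four explicit families, whose congruence classes we determine. Two of them lie in products of any number $r$ of space forms. One of these depends on $p-(r-2)m$ parameters in substantial codimension $p$, which for $r=2$ gives the theorem of Jimenez and Tojeiro on $\Hy^k\times\Sf^{n-k+1}$. The other two families consist of surfaces: flat orbits of complex one-parameter groups in the spaces $U^\C/U$, with $U$ compact, and copies of Hamilton's cigar in $\Sf^2\times U^\C/U$. They show that Nikolayevsky's reduction to products of space forms fails in dimension two, and they account for all of its failures.
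\end{abstract}

\maketitle

\section{Introduction}

One calls an isometric immersion $f\colon M^m\to N$ \emph{umbilical} when its second fundamental form is $\alpha_f(X,Y)=\<X,Y\>H$ for some normal field $H$. This is no restriction on a curve, but it is a very strong one for $m\geq 2$, which we assume throughout. In a space form $\Q^n_k$ of curvature $k$, the only solutions are the totally geodesic submanifolds and their umbilical hypersurfaces. Our purpose is to find the solutions when $N$ is any Riemannian symmetric space.

Nikolayevsky \cite{ni} showed that, in dimension at least three, an umbilical submanifold of a symmetric space is either totally geodesic or contained in a totally geodesic product of space forms. He also treated surfaces of the Grassmannians $G(2,n)$ in \cite{ni2}. Products $\Q^{n_1}_{k_1}\times\Q^{n_2}_{k_2}$ of two space forms have since been the subject of a series of papers. Hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times \R$ were studied in \cite{st}, \cite{vv} and \cite{ls}, and submanifolds of $\Sf^n\times\R$ of any codimension in \cite{mt2}. The case $k_1+k_2\neq0$ was treated by Mendon\c ca and Tojeiro \cite{mt1} for $m\geq3$, and by Orjuela and Tojeiro \cite{ot} for $m=2$. The latter found two exceptional families of flat surfaces, in $\Hy^3\times\R^2$ and $\Hy^3\times\Hy^3$. Jimenez and Tojeiro \cite{jt} settled the remaining case of $\Hy^k\times\Sf^{n-k+1}$. They proved that its umbilical submanifolds are linear sections, and that those of substantial codimension $p$ form a $p$-parameter family of congruence classes.

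Two questions suggest themselves. What are the congruence classes when there are more than two factors? And what are the umbilical surfaces of a general symmetric space? We answer both. An umbilical submanifold lies in a smallest complete totally geodesic submanifold, which is again symmetric, so it is enough to describe the substantial ones. We do not address the separate problem of listing the totally geodesic submanifolds of a given symmetric space.

Section 2 sets up the tools, among them the light cone, which plays the same role here as in \cite{jt}. In Section 3 we construct four families and state our main result (Theorem \ref{main}): \emph{every substantial umbilical submanifold of positive codimension of a symmetric space is, up to coverings, an open part of one of the following.}
\begin{itemize}
\item[I.] A space form, mapped into a product of space forms by umbilical homotheties.
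\item[II.] The intersection of a light cone with a quadric, mapped linearly into a product of space forms with $\sum 1/k_i=0$.
\item[III.] A flat orbit of a complex one-parameter group in $U^\C/U$.
\item[IV.] A cigar in $\Sf^2\times U^\C/U$.
\end{itemize}
The proof occupies Sections 4 and 5. We deduce that the reduction to products of space forms holds for all umbilical non totally geodesic surfaces of $N$ exactly when $N$ contains no totally geodesic $U^\C/U$ with $U$ simple of rank at least two (Corollary \ref{cor:red}). In particular, the reduction cannot be stated without a restriction on the dimension, as it is quoted in \cite{ot} and \cite{jt}. We also find the possible diffeomorphism types (Corollary \ref{cor:top}). Section 6 solves the congruence problem. Theorem \ref{congII} extends the main theorem of \cite{jt} to any number of factors, and Proposition \ref{congIII} deals with the surfaces of types III and IV.

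Our proofs do not use the classifications quoted above. We have not been able to consult the text of \cite{ni}, and we claim no priority for the local description when $m\geq3$. The pencil of Lie brackets used in Section 4 is of a kind familiar from the multicomponent Landau--Lifshitz equation. See \cite{gs}, and \cite{ig} for a presentation of a related algebra by generators and relations.

\section{Preliminaries}

\subsection{Maps into symmetric spaces}
All manifolds are connected unless stated otherwise, and we refer to \cite{he} for symmetric spaces. Let $N$ be a simply connected symmetric space and $\fg$ the Lie algebra of its group of transvections. We write $\xi\cdot y$ for the value at $y\in N$ of the Killing field $\xi\in\fg$. Each $y$ gives a decomposition $\fg=\fk_y\oplus\fp_y$ with involution $\sigma_y$. We identify $T_yN$ with $\fp_y$, so that the curvature tensor is $\bar R(X,Y)Z=-[[X,Y],Z]$. The metric extends to a nondegenerate invariant form $\<\,,\>$ on $\fg$. If $N$ is irreducible and not flat, this form is a multiple of the Killing form, and hence is definite on $\fk_y$.

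The differential of a smooth map $f\colon M\to N$ is now a $\fg$-valued one-form $\theta$. The equation $df=\theta\cdot f$ determines $f$ from $\theta$ and one value. If $M$ is Riemannian and $\alpha_f=\nabla df$, then
\begin{equation}\label{theta}
(\nabla_X\theta)Y=\alpha_f(X,Y)+[\theta X,\theta Y],\qquad d\theta(X,Y)=2[\theta X,\theta Y],
\end{equation}
because parallel transport along $\exp(s\xi)y$, $\xi\in\fp_y$, is $\Ad\exp(s\xi)$. We call $f$ \emph{substantial} if it does not factor through a complete totally geodesic submanifold of lower dimension.

\begin{lemma}\label{subst}
The map $f$ is substantial if and only if the values of $\theta$ generate $\fg$.
\end{lemma}
\begin{proof}
Let $\fh$ be the subalgebra they generate, and let $y=f(x)$. Along a curve $c$ starting at $x$, solve $g'g^{-1}=\theta(c')$, $g(0)=1$. Then $g$ lies in the connected group of $\fh$ and $f(c)=gy$, so $g^{-1}g'\in\fh\cap\fp_y$. Therefore $g$ lies in the connected group of the subalgebra $\fh'$ generated by $\fh\cap\fp_y$, and $\theta(c')=\Ad_g(g^{-1}g')\in\fh'$. Thus $\fh=\fh'$ is $\sigma_y$-invariant. Its orbit through $y$ is a totally geodesic submanifold containing $f(M)$, and it is all of $N$ only if $\fh=\fg$. Conversely, if $f$ factors through a totally geodesic submanifold with tangent space $\fp'$ at $y$, then $\fh\subset\fp'+[\fp',\fp']$.
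\end{proof}

\begin{lemma}\label{analytic}
An umbilical isometric immersion $f\colon M^m\to N$ is real analytic for a suitable analytic structure on $M$.
\end{lemma}
\begin{proof}
Let $E_1,\dots,E_m$ be a parallel orthonormal frame along a geodesic of $M$ with velocity $E_1$. By the Codazzi equation, the covariant derivatives in $N$ along it are
$$E_1'=H,\qquad E_j'=0\ \ (j\geq2),\qquad H'=-|H|^2E_1+(\bar R(E_1,E_2)E_2)^\perp .$$
This is a closed analytic system for $(f,E_1,\dots,E_m,H)$. Hence $f\circ\exp_x$ is an analytic immersion on a small punctured ball, and the images of such balls cover $M$.
\end{proof}

\subsection{The light cone}
Let $\Le=\Le^{m+2}$ be Lorentz space and $\Ve$ its upper light cone. The rays of $\Ve$ form the conformal sphere $\Sf^m$. A conformally flat $m$-manifold has local isometric immersions $F$ into $\Ve$ (see \cite[Chapter 9]{dt}). The one-forms dual to the Moebius vector fields are then the forms $\zeta(F,dF)$ with $\zeta\in\Lambda^2\Le^*$. In particular, the values of $F\wedge dF$ on any open set span $\Lambda^2\Le$.

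For a symmetric bilinear form $Q$ on $\Le$, set
$$G_t=Q+t\<\,,\>,\qquad M_Q=\{u\in\Ve: Q(u,u)=1\}.$$
Then $M_Q$ is a possibly disconnected Riemannian $m$-manifold, conformal to an open subset of $\Sf^m$. We denote its position vector by $F$. Its tangent vectors are characterized by $\<F,X\>=Q(F,X)=0$. Differentiating these relations gives
\begin{equation}\label{hess}
\nabla dF(X,Y)=-Q(X,Y)F-\<X,Y\>\eta,
\end{equation}
where $\eta$ is the normal vector with $\<\eta,F\>=1$ and $Q(\eta,F)=0$.

Any symmetric form $G$ on a vector space defines a Lie bracket on bivectors by
$$[u\wedge v,x\wedge y]_G=G(u,x)\,v\wedge y-G(v,x)\,u\wedge y+G(u,y)\,x\wedge v-G(v,y)\,x\wedge u .$$
For nondegenerate $G$ this is $\mathfrak{so}(G)$, acting by $(u\wedge v)x=G(u,x)v-G(v,x)u$. If $G(F,F)=1$ and $u,v,y$ are $G$-orthogonal to $F$, then
\begin{equation}\label{br}
[F\wedge u,F\wedge v]_G=u\wedge v,\qquad [u\wedge v,F\wedge y]_G=F\wedge\big(G(u,y)v-G(v,y)u\big).
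\end{equation}
Let $\fl=(\Lambda^2\Le)[t]$, with the $\R[t]$-bilinear bracket $[\,,]_{G_t}$. The leading part of this bracket is that of the semisimple algebra $\mathfrak{so}(\Le)$. Hence the brackets of length at most $j$ of elements of $\Lambda^2\Le$ span the polynomials of degree less than $j$.

For $k\neq0$ we regard $\Q^n_k$ as a component of $\{y:\<y,y\>=1/k\}$ in a Euclidean or Lorentzian space $W$. A map into it has $\theta=k\,f\wedge df$. If $L\colon\Le\to W$ is linear and $k\<L\,\cdot,L\,\cdot\>=G$, then $k\Lambda^2L$ is a homomorphism from $(\Lambda^2\Le,[\,,]_G)$ to $\mathfrak{so}(W)$.

\subsection{Surfaces}
Let $m=2$, and write the metric as a constant multiple of $|dz|^2/\phi$. Put $w=\bar z$ and
$$A=\phi\,\theta(\partial_z),\qquad B=\phi\,\theta(\partial_w)=\bar A .$$
By \eqref{theta}, $\partial_wB=\phi\,\alpha_f(\partial_w,\partial_w)$. So \emph{a map satisfies $\alpha_f=\<\,,\>H$ for some $H$ if and only if $B$ is holomorphic.} In that case $B\partial_z$ is a $\fg^\C$-valued holomorphic vector field, and the second equation in \eqref{theta} reads
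\begin{equation}\label{E}
2[A,B]=(\phi B'-\phi_zB)-(\phi A'-\phi_wA),
\end{equation}
where $A=A(w)$ and $B=B(z)$. When $\phi$ is analytic we treat $z$ and $w$ as independent variables. If $f$ is isometric, then $\<B,B\>=0$ and $\<A,B\>$ is a constant multiple of $\phi$.

Let $\Psi(z,w)=v+z\epsilon+w\bar\epsilon-zw\,v'$ be the standard isometric embedding of $(\C,2|dz|^2)$ into $\Ve$. Here $v,v'$ are real, $v,v',\epsilon,\bar\epsilon$ are null, and their only nonzero products are $\<v,v'\>=\<\epsilon,\bar\epsilon\>=1$. For $F=\Psi/\sqrt\phi$ we have
$$\phi\, F\wedge dF=\Psi\wedge\Psi_z\,dz+\Psi\wedge\Psi_w\,dw.$$
The bivector $\Psi\wedge\Psi_w=(v+z\epsilon)\wedge(\bar\epsilon-zv')$ is a quadratic polynomial in $z$. It parametrizes the nilpotent directions of one simple ideal $\fs^+$ of $\mathfrak{so}(4,\C)$, and $\Psi\wedge\Psi_z$ parametrizes those of the other, $\fs^-$. Thus $\theta=\Xi(F\wedge dF)$ for a linear map $\Xi\colon\Lambda^2\Le\to\fg$ if and only if $B$ is a polynomial in $z$ of degree at most two.

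\section{The four families}

\subsection{Products of homotheties}
Choose real numbers $c,k_1,\dots,k_r$ and positive $\lambda_1,\dots,\lambda_r$ with $\sum\lambda_i=1$, such that the $k_i\lambda_i$ are distinct and at most $c$. Set $n_i=m$ if $k_i\lambda_i=c$, and $n_i=m+1$ otherwise. Let $f_i\colon\Q^m_c\to\Q^{n_i}_{k_i}$ be an umbilical homothetic immersion that multiplies the metric by $\lambda_i$. We say that
$$f=(f_1,\dots,f_r)\colon\Q^m_c\to\Q^{n_1}_{k_1}\times\dots\times\Q^{n_r}_{k_r}$$
is of \emph{type I}. For $r=2$ these examples appear in \cite{mt1}.

Clearly $f$ is isometric and umbilical. For orthonormal $X,Y$, the vector $f_{i*}X$ is an eigenvector of $\bar R(\,\cdot\,,f_*Y)f_*Y$ with eigenvalue $k_i\lambda_i$. So a totally geodesic submanifold containing the image is tangent to every $f_{i*}X$ and, by differentiation, to the mean curvature vector of every $f_i$. Hence $f$ is substantial.

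\subsection{Sections of the light cone}
Choose a form $Q$, distinct real numbers $t_1,\dots,t_r$ and nonzero $k_1,\dots,k_r$ with
\begin{equation}\label{balance}
\sum_i\frac1{k_i}=0,\qquad\sum_i\frac{t_i}{k_i}=1 .
\end{equation}
Assume that $G_{t_i}/k_i$ has rank $n_i+1\geq2$, is positive semidefinite if $k_i>0$, and has index one if $k_i<0$. Assume also that $n_i=1$ for at most one $i$. Let $W_i=\Le/\ker G_{t_i}$, with the inner product $G_{t_i}/k_i$, and let $L_i\colon\Le\to W_i$ be the projection. We say that
$$f=(L_1F,\dots,L_rF)\colon M_Q\to\Q^{n_1}_{k_1}\times\dots\times\Q^{n_r}_{k_r}$$
is of \emph{type II}, and we use the same name for its lift to the universal covers. In the lift, a factor with $n_i=1$ is a line, and its constant $k_i$ is determined by the others through \eqref{balance}. For example, $\Sf^n\times\R$ is viewed as $\Sf^n\times\Hy^1$.

Some $k_i$ is positive, and $G_{t_i}=Q$ on $\Ve$. So the rays of $\Ve$ that miss $M_Q$ are those in $\ker G_{t_i}$. They form the empty set, a point, or a subsphere of codimension at least two. In particular, $M_Q$ is connected.

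By \eqref{balance}, $\sum G_{t_i}/k_i=\<\,,\>$, so $L=\bigoplus L_i$ is a linear isometric embedding. Hence $f$ is a proper isometric embedding of $M_Q$, and $M_Q$ is complete. Applying $L_i$ to \eqref{hess} and projecting to $T\Q^{n_i}_{k_i}$ shows that $f$ is umbilical. Finally, $x\mapsto\big(k_i\Lambda^2L_i\,x(t_i)\big)_i$ is a homomorphism $\fl\to\fg$. It is onto by Lagrange interpolation, and it sends $F\wedge dF$ to $\theta$. So $f$ is substantial by Lemma \ref{subst}.

\subsection{Surfaces in spaces with complex isometry group}\label{complex}
Let $\fu$ be a compact Lie algebra with center $\fz$ and an invariant inner product. Let $P=P(\fu)=U^\C/U$ be the corresponding simply connected symmetric space of nonpositive curvature, with base point $o$ and $T_oP=i\fu$. For instance, $P(\R^n)=\R^n$, $P(\mathfrak{su}(2))=\Hy^3$ and $P(\mathfrak{su}(n))=SL(n,\C)/SU(n)$. Let $(\,,)$ be the complex bilinear extension to $\fu^\C$ of the metric of $i\fu$. Let $\xi\mapsto\xi^*$ be the conjugation that fixes $i\fu$, and set $|\xi|^2=(\xi,\xi^*)$.

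The transvection algebra of $P$ is the real subalgebra $\fg=[\fu^\C,\fu^\C]\oplus i\fz$ of $\fu^\C$. The inclusion extends to a complex homomorphism $\pi\colon\fg^\C\to\fu^\C$, and $\fg^\C=J\oplus\bar J\oplus\fz^\C$ with $\bar J=\ker\pi$. For a map $\chi$ of a surface into $P$, put $a=\pi A$ and $b=\pi B$. Then $B$ is holomorphic if and only if $b$ is holomorphic and $a$ is antiholomorphic. Since $i\fp_y$ fixes $y$, we have
\begin{equation}\label{ode}
d\chi=(2\phi^{-1}a\,dz)\cdot\chi .
\end{equation}

Let $e,h\in\fu^\C$ with $h=h^*$. Suppose that either $h=0$ and $\phi=1$, or $[h,e]=e$ and $\phi$ is any positive function. Define
\begin{equation}\label{chi}
\gamma(z)=\exp(ze)\exp\big(\tfrac12(\log\phi)h\big),\qquad\chi(z)=\gamma(z)o .
\end{equation}
Then $\gamma^{-1}d\gamma=\phi^{-1/2}e\,dz+\frac12(d\log\phi)h$, and $\theta$ is the image under $\Ad_\gamma$ of the $i\fu$-component of this form. This gives
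\begin{equation}\label{ab}
2a=\phi e+\phi_z(h-ze),\qquad 2b=\Ad(\exp ze)(e^*+\phi_wh),
\end{equation}
and, since $(e,h)=0$,
\begin{equation}\label{metric}
\chi^*\<\,,\>=\frac{|e|^2|dz|^2+\operatorname{Re}\big((e,e)dz^2\big)}{2\phi}+\frac{|h|^2}{4}(d\log\phi)^2 .
\end{equation}
Note that $[h,e]=e$ forces $(e,e)=0$.

If $(e,e)=0$ and $e,e^*$ generate $\fu^\C\neq0$, we say that
$$f\colon\C\to P,\qquad f(z)=\exp(ze)o$$
is of \emph{type III}. If $0\neq h=h^*$, $[h,e]=e$ and $e,e^*,h$ generate $\fu^\C$, we take $\phi=1+|z|^2$ and $k=|h|^{-2}$. With $\Q^2_k\subset\R\times\C$, we say that
$$f\colon\C\to\Q^2_k\times P,\qquad f(z)=\Big(\frac{(1,z)}{\sqrt{k\phi}},\ \chi(z)\Big)$$
is of \emph{type IV}.

The spherical component induces the metric $k^{-1}\big(|dz|^2/\phi-\frac14(d\log\phi)^2\big)$, and its $B$ is a polynomial in $z$ of degree one. By \eqref{metric}, the metrics induced by $f$ in the two cases are
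$$\tfrac12|e|^2|dz|^2\qquad\mbox{and}\qquad\big(\tfrac12|e|^2+|h|^2\big)\frac{|dz|^2}{1+|z|^2}.$$
Both are complete, the first being flat and the second being Hamilton's cigar. In both cases $2a=e+wh$ and $2b=\Ad(\exp ze)(e^*+zh)$, so $f$ is umbilical.

To see that $f$ is substantial, let $\fh$ be the subalgebra generated by $\theta$. The image of $\fh^\C$ in $\fu^\C$ contains $e,h,e^*$, so it is all of $\fu^\C$. Hence $\fh^\C\cap J$ is an ideal of $J$. It contains $B'(0)$ in type III and $B''(0)$ in type IV. These vectors correspond to $\frac12[e,e^*]$ and $\frac12[e,[e,e^*]]-e$, respectively, and they have a nonzero component in each simple ideal. For the first, this holds because $e,e^*$ generate. For the second, it follows by applying in each ideal the identity
$$([e,[e,e^*]]-2e,e^*)=-|[e,e^*]|^2-2|e|^2.$$
So these vectors generate $J$ as an ideal, and $\fh^\C\supset J\oplus\bar J$. Since $\fh$ projects onto the center of $\fg$, and onto $\mathfrak{so}(3)$ in type IV, it is the whole algebra. Conversely, by \eqref{ab} the generation hypothesis is necessary for $f$ to be substantial.

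\begin{remark}\label{exist}
Both types occur for every semisimple $\fu$. Take $e=\sum c_je_j$, where the $e_j$ are simple root vectors, and let $h$ be the element on which all simple roots equal one. For generic $c_j>0$, the simple roots take distinct values on $[e,e^*]=\sum c_j^2[e_j,e_j^*]$. Then $e$ and $e^*$ generate $\fu^\C$.
\end{remark}

\subsection{The classification}

\begin{theorem}\label{main}
Let $f\colon M^m\to N$, $2\leq m<\dim N$, be a substantial umbilical isometric immersion of a simply connected manifold into a simply connected symmetric space. Then there exist an immersion $\bar f\colon\bar M\to\bar N$ of type I, II, III or IV, a local isometry $\nu\colon M\to\bar M$ and an isometry $\Phi\colon\bar N\to N$ such that
$$f=\Phi\circ\bar f\circ\nu.$$
Conversely, the immersions of these four types are complete, substantial and umbilical.
\end{theorem}

The converse has just been proved. The theorem describes every umbilical, non totally geodesic submanifold of every symmetric space: after passing to universal covers, it is one of the above followed by a totally geodesic immersion. The types are not disjoint. For instance, the proof shows that every flat surface among them is of type III.

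\section{Maps of Moebius type}

Let $\Omega\subset M_Q$ be open and connected. We say that a map $f\colon\Omega\to N$, not necessarily an immersion, is of \emph{Moebius type} if $\theta=\Xi(F\wedge dF)$ for a linear map $\Xi\colon\Lambda^2\Le\to\fg$. By \eqref{hess}, we then have $(\nabla_X\theta)Y=\Xi(X\wedge Y)-\<X,Y\>\Xi(F\wedge\eta)$. Comparing skew and symmetric parts with \eqref{theta} gives
\begin{equation}\label{quad}
[\Xi(F\wedge X),\Xi(F\wedge Y)]=\Xi(X\wedge Y),\qquad\Xi(F\wedge\Le)\subset\fp_{f(F)}
\end{equation}
for $X,Y$ tangent at $F$.

\begin{proposition}\label{spaceform}
Let $N$ be irreducible and not flat, and let $f\colon\Omega\to N$ be substantial and of Moebius type. Then $N$ is a space form $\Q^n_k\subset W$. Moreover, $f=L\circ F$ for a surjective linear map $L\colon\Le\to W$ such that $k\<L\,\cdot,L\,\cdot\>=G_\tau$ for some $\tau\in\R$.
\end{proposition}

We will show that $\Xi$ extends to a homomorphism of $\fl$. Let $\hat\fh\subset\fl\oplus\fg$ be the subalgebra generated by the elements $\hat x=(x,\Xi x)$, $x\in\Lambda^2\Le$. By \eqref{br} and \eqref{quad},
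\begin{equation}\label{hat}
[\widehat{F\wedge X},\widehat{F\wedge Y}]=\widehat{X\wedge Y}.
\end{equation}
The proof needs two lemmas. The first provides a further relation when $m=2$. In that case write $F=\Psi/\sqrt\phi$, where $\phi=Q(\Psi,\Psi)$ has degree at most two in each of $z$ and $w$. Let $\hat B=\widehat{\Psi\wedge\Psi_w}$, and let $\hat A$ be its conjugate. The function $q=\phi_w^2-2\phi\phi_{ww}$ depends only on $z$.

\begin{lemma}\label{cubic}
If $m=2$, then $\hat S(z):=4[\hat B,[\hat B,\hat B']]-q\hat B'+\frac12q'\hat B$ vanishes.
\end{lemma}
\begin{proof}
By \eqref{hat}, the pair $\hat A,\hat B$ satisfies \eqref{E}. With $\beta=2\ad\hat B$ and $\ell u=\phi u_w-\phi_wu$, that equation becomes
$$\beta\hat A=\ell\hat A-\phi\hat B'+\phi_z\hat B.$$
Since $\beta$ commutes with $\ell$, and $\ell\phi=0=\beta\hat B$, we obtain
$$\beta^3\hat A=\ell^3\hat A-\phi\beta^2\hat B'+(\ell^2\phi_z)\hat B.$$
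If $u$ has degree at most two in $w$, then $\ell^2u=qu-(\phi_wu_w-\phi u_{ww}-\phi_{ww}u)\phi$, and the expression in parentheses does not depend on $w$. Thus $\ell^3\hat A=q\ell\hat A$ and $\ell^2\phi_z=q\phi_z-\frac12q'\phi$. Therefore
\begin{equation}\label{S}
(\beta^3-q\beta)\hat A=-\phi\hat S .
\end{equation}

For any form $G$, the operator $\ad=[u\wedge v,\,\cdot\,]_G$ satisfies
$$\ad^3(u\wedge y)=\big(G(u,v)^2-G(u,u)G(v,v)\big)\ad(u\wedge y).$$
For $G=G_t$, $u=\Psi$ and $v=\Psi_w$, the coefficient is $q/4$. Hence the $\fl$-component of \eqref{S} vanishes, and $\hat S=(0,S)$.

Let $\hat\cA$, $\hat\cB$ and $\hat\cS$ be the spans of the values of $\hat A$, $\hat B$ and $\hat S$. Let $\hat\cB_j$ be the span of the brackets of length at most $j$ of elements of $\hat\cB$. By \eqref{E}, $[\hat\cA,\hat\cB]\subset\hat\cA+\hat\cB$, so by induction $[\hat\cA,\hat\cB_j]\subset\hat\cA+\hat\cB_j$.

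The free Lie algebra on three generators has dimensions $3,3,8$ in degrees $1,2,3$. If the generators are the coefficients of $\hat B$, the five coefficients of $[\hat B,[\hat B,\hat B']]$ are linearly independent in it, being nonzero and of distinct weights. So $\hat\cA+\hat\cB_3$ is spanned by $\hat\cS$ and twelve further elements. Its projection to $\fl^\C$ has dimension at least twelve, since the leading terms in that projection include $\fs^-$, $\fs^+$, $t\fs^+$ and $t^2\fs^+$. The kernel of the projection on $\hat\cA+\hat\cB_3$ is therefore exactly $\hat\cS$. It follows that $[\hat\cA,\hat\cS]\subset\hat\cS$.

We now take $\fg$-components and drop the hats. The operator $\beta^3-q\beta$ is skew-symmetric, so \eqref{S} gives $\<S(z),A(w)\>=0$ for all $z,w$. Thus $\cS$ is orthogonal to $\cA$. At $w=\bar z$, the conjugate $\bar S$ equals $4[A,[A,A']]$ modulo $\cA$, whence
$$\<S,\bar S\>=4\<[A,[A,S]],A'\>=0 .$$
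On the other hand, $A,B\in\fp_y^\C$ for $y=f(z)$, so $S\in\fk_y^\C$ by \eqref{S}. The form is definite on $\fk_y$, and we conclude that $S=0$.
\end{proof}

\begin{lemma}\label{growth}
Let $\fn=\bigoplus_{j\geq1}\fn_j$ be a graded complex Lie algebra generated by $\fn_1$, a copy of the vector space $\fs=\Lambda^2\Le^\C=\mathfrak{so}(m+2,\C)$. Suppose that in $\fn$
\begin{itemize}
\item[(a)] $[u\wedge v,u\wedge v']=0$ whenever $\<u,u\>=\<u,v\>=\<u,v'\>=0$;
\item[(b)] if $m=2$, then $[x,[x,y]]=0$ whenever $x\in\fs^\pm$ is nilpotent and $y$ lies in the Borel subalgebra of $\fs^\pm$ containing $x$.
\end{itemize}
Then $\dim\fn_j\leq\dim\fs$ for all $j$.
\end{lemma}
\begin{proof}
We may assume that (a) and (b) are defining relations of $\fn$. They are invariant, so $\fs$ acts on $\fn$ by derivations. For $m=2$, relation (a) says that the copies of $\fs^+$ and $\fs^-$ commute, and we treat each separately. So we may assume that $\fs$ is simple.

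Let $e_1,\dots,e_l$ be simple root vectors, generating the nilpotent subalgebra $\fs_{>0}$ of $\fs$. Let $e_0\in\fn_1$ be a lowest root vector. Then $e_0,\dots,e_l$ generate $\fs_{>0}\ltimes\fn$. We claim that they satisfy the Serre relations $(\ad e_i)^{1-a_{ij}}e_j=0$, $i\neq j$, of the extended Cartan matrix of $\fs$.

The relations in which $e_0$ occurs at most once hold in $\fs$ or in its adjoint representation. For $\fs=\mathfrak{sl}_2$, the remaining one is $(\ad e_0)^3e_1=0$, which follows from (b). For $m\geq3$, the remaining ones are $[e_0,[e_0,e_i]]=0$. Here $e_0=u\wedge v$, where $u$ and $v$ are weight vectors of $\Le^\C$ with the two lowest weights. Then $e_iu\in\C v$, so $[e_i,e_0]=u\wedge e_iv$ with $\<u,e_iv\>=0$, and (a) applies. This proves the claim.

By the Gabber--Kac theorem \cite[Theorem 9.11]{ka}, the Serre relations present the positive part of the affine Kac--Moody algebra of $\fs$. By \cite[Theorem 7.4]{ka}, that positive part is $\fs_{>0}\oplus t\fs[t]$, and the degree in $e_0$ is the degree in $t$. So $\fn_j$ is a quotient of $t^j\fs$.
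\end{proof}

\begin{proof}[Proof of Proposition \ref{spaceform}]
Filter $\hat\fh$ by the spans $\hat\fh_j$ of the brackets of length at most $j$ of the generators, and let $\fn$ be the complexification of the associated graded algebra. By \eqref{hat}, relation (a) holds for $u$ in an open subset of $\Ve$, and hence for all complex null $u$ by Zariski density. Relation (b) follows from Lemma \ref{cubic} and its conjugate. Thus $\dim\hat\fh_j\leq j\dim\Lambda^2\Le$. As $\hat\fh_j$ projects onto the polynomials of degree less than $j$, the projection $\hat\fh\to\fl$ is bijective. So $\Xi$ extends to a homomorphism $\rho\colon\fl\to\fg$, which is onto by Lemma \ref{subst}.

If $\rho(x)=0$, then $[\rho(tx),\rho(x')]=[\rho(x),\rho(tx')]=0$ for all $x'$. Since $\fg$ has no center, $\rho(tx)=0$. Hence multiplication by $t$ descends to an endomorphism $T$ of $\fg$ with $T[\xi,\xi']=[T\xi,\xi']=[\xi,T\xi']$. It is self-adjoint, because $\fg=[\fg,\fg]$ and
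$$\<T[\xi,\xi'],\xi''\>=\<\xi,[T\xi',\xi'']\>=\<\xi,[\xi',T\xi'']\>=\<[\xi,\xi'],T\xi''\>.$$

Fix $F\in\Omega$ where $df\neq0$. Let $y=f(F)$, and write $\fp=\fp_y$, $\fk=\fk_y$, $\sigma=\sigma_y$. For orthonormal tangent vectors $X,Y$, formula \eqref{br} gives
$$T\theta X=-[[\theta X,\theta Y],\theta Y]+Q(X,Y)\theta Y-Q(Y,Y)\theta X\in\fp .$$
So the kernel of $\sigma T\sigma-T$ is a nonzero $\sigma$-invariant ideal, and it equals $\fg$ by irreducibility. Thus $T$ preserves $\fp$. It is self-adjoint there and commutes with $\ad\fk$, so it is a real scalar $\tau$ on $\fp$, and hence on $\fg$. We conclude that $\Xi$ is a homomorphism of $(\Lambda^2\Le,[\,,]_G)$ onto $\fg$, where $G=G_\tau$.

Let $E$ be the $G$-orthogonal complement of $F$, and set $\iota u=\Xi(F\wedge u)$ for $u\in E$. We have $\Lambda^2\Le=F\wedge E\oplus\Lambda^2E$. By \eqref{quad} and \eqref{br}, $\Xi$ maps the first summand into $\fp$ and the second into $\fk$. So $\iota\colon E\to\fp$ is onto, and by \eqref{br}
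$$\bar R(\iota u,\iota v)\iota x=G(v,x)\,\iota u-G(u,x)\,\iota v .$$
This shows that $G|_E$ descends to $\fp$, where it is the Ricci tensor divided by $n-1$, with $n=\dim N$. Since $N$ is Einstein, $G|_E=k\<\iota\,\cdot,\iota\,\cdot\>$ for some $k\neq0$. Therefore $N=\Q^n_k\subset W=\R y\oplus\fp$.

Define $L$ by $LF=y$ and $L|_E=\iota$. It is onto, and $k\<L\,\cdot,L\,\cdot\>=G$. The homomorphisms $k\Lambda^2L$ and $\Xi$ agree on the generating subspace $F\wedge E$, so they coincide. Thus $f$ and $L|_\Omega$ have the same form $\theta$ and agree at one point, and hence are equal.
\end{proof}

\begin{remark}\label{distinct}
Suppose that two components of a map into a product are given by Proposition \ref{spaceform} with the same $\tau$. Then they differ by a homothety, so the map is not substantial.
\end{remark}

\section{Proof of the classification}

It is enough to prove Theorem \ref{main} on some open subset of $M$. Indeed, by Lemmas \ref{subst} and \ref{analytic}, the restriction of $f$ to an open subset is still substantial. Moreover, a local isometry from a connected open subset of a simply connected analytic Riemannian manifold into a complete analytic one extends globally \cite[Theorem VI.6.3]{kn}. The identity $f=\Phi\circ\bar f\circ\nu$ then persists by analyticity. We therefore shrink $M$ without comment.

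We denote by $f_0$ the component of $f$ in the Euclidean de Rham factor $\R^{n_0}$, and by $f_i$, $i\geq1$, its components in the irreducible nonflat factors $N_i$. All of them are substantial.

\subsection{The Moebius case}

\begin{lemma}\label{dim3}
If $m\geq3$, then locally $\theta=\Xi(F\wedge dF)$ for an isometric immersion $F\colon M\to\Ve$ and a linear map $\Xi$.
\end{lemma}
\begin{proof}
For $\xi\in\fg$, let $Z_\xi$ be the vector field dual to $\<\theta,\xi\>$. By \eqref{theta},
$$\<\nabla_XZ_\xi,Y\>=\<X,Y\>\<H,\xi\>+\<[\theta X,\theta Y],\xi\>,$$
so $Z_\xi$ is conformal. Since $f$ is not totally geodesic, we may assume that $H\neq0$ everywhere. Given $x\in M$, take $\xi=H(x)\in\fp_{f(x)}$. Then $Z_\xi(x)=0$ and $\nabla Z_\xi(x)=|H(x)|^2I$. The local flow of $Z_\xi$ thus fixes $x$ and acts on $T_xM$ by nontrivial dilations. It preserves the Weyl tensor, and the Cotton tensor if $m=3$, so these vanish at $x$. Hence $M$ is conformally flat. By Liouville's theorem every $Z_\xi$ is a Moebius field, which is the assertion.
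\end{proof}

\begin{proposition}\label{moebius}
Suppose that $\theta=\Xi(F\wedge dF)$ for an isometric immersion $F\colon M\to\Ve$, and that $M$ is not a flat surface. Then $f$ is of type I or II.
\end{proposition}
\begin{proof}
Let $Q(u,v)$ be $1/m$ times the trace, with respect to the Lorentz product, of the form $(x,y)\mapsto\<\Xi(u\wedge x),\Xi(v\wedge y)\>$. Since $F\wedge F=0$, we get $mQ(F,F)=|df|^2=m$. So we may regard $M$ as an open subset of $M_Q$. By Proposition \ref{spaceform} and Remark \ref{distinct}, for $i\geq1$ we have $N_i=\Q^{n_i}_{k_i}$ and $f_i=L_iF$, where $k_i\<L_i\,\cdot,L_i\,\cdot\>=G_{t_i}$ and the $t_i$ are distinct.

Suppose first that some $G_\tau$ has rank one. Then $M$ lies in a hyperplane section of $\Ve$, so it has constant curvature, and $G_\tau$ vanishes on $TM$. For $i\geq1$, the map $f_i$ multiplies the metric by $\lambda_i=(t_i-\tau)/k_i$. Hence $f_0$ is also homothetic if $n_0>0$. All components are umbilical and substantial, and the numbers $k_i\lambda_i$ are distinct. Thus $f$ is of type I.

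From now on, assume that every $G_t$ has rank at least two. The differentials of the coordinates of $f_0$ are the forms $\zeta(F,dF)$, where $\zeta$ ranges over an $n_0$-dimensional subspace of $\Lambda^2\Le^*$. They are closed, so each such $\zeta$ vanishes on $TM$. Identifying $\Le^*$ with $\Le$, and $Q$ with a self-adjoint operator, this says that
\begin{equation}\label{zeta}
\zeta\wedge F\wedge QF=0 ,
\end{equation}
or equivalently that $\zeta=F\wedge u+QF\wedge v$ for some $u,v$ depending on the point. In particular, $\zeta$ has rank at most four.

We claim that rank four does not occur. If it did, every $F$ would lie in the four-dimensional support of $\zeta$, so $m=2$. The Hodge dual of $\zeta$ would be an invertible skew operator $K$ with $\<KF,QF\>=0$. Then $QK-KQ$ would be a multiple of the identity, and hence zero. Now $K$ has eigenvalues $\pm\lambda,\pm i\mu$ with $\lambda\mu\neq0$. So $Q$ would be scalar on a Lorentzian plane and on its orthogonal complement. But then $M_Q$ would be the product of a branch of a hyperbola and a circle, which is flat. This proves the claim.

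So a nonzero $\zeta$ is decomposable, with support a plane $V$. Let $\Pi\colon\Le\to\Le/V$ be the projection. By \eqref{zeta}, the components of $\Pi u\wedge\Pi Qu$ are quadratic forms that vanish on an open subset of $\Ve$, so they are multiples of $\<u,u\>$. They also vanish on $V$, which is not totally null, so they are zero. As $\Pi$ has rank $m\geq2$, it follows that $\Pi Q=-t_0\Pi$ for some $t_0\in\R$. Thus $G_{t_0}$ has rank two and image $V$.

Two independent forms $\zeta,\zeta'$ would correspond to different values of $t_0$. Their supports would then span $\Le$, and $\zeta+\zeta'$ would have rank four. Hence $n_0\leq1$.

If $n_0=1$, choose $k_0$ positive or negative according as $G_{t_0}$ is semidefinite or not, and define $W_0$ and $L_0$ as in type II. The arc length of $L_0F$ along $\Q^1_{k_0}$ has as differential a nonzero multiple of $\zeta(F,dF)$, proportional to $|k_0|^{-1/2}$. For a suitable $k_0$, therefore, $f_0$ is a lift of $L_0F$. Also $t_0\neq t_i$ for $i\geq1$, because the ranks differ. We include this factor among the others.

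Since $f$ is isometric, $\sum G_{t_i}/k_i=\<\,,\>$ on $TM$. If $\sum1/k_i\neq0$, then some $G=G_\tau$ vanishes on $TM$. Differentiating $G(X,Y)=0$ by means of \eqref{hess} gives
$$\<Z,X\>G(\eta,Y)+\<Z,Y\>G(\eta,X)=0.$$
So $G(\eta,X)=0$, and $TM\subset\ker G$. Then $G(F,\cdot)$ is constant and $G$ has rank one, contrary to our assumption. Thus \eqref{balance} holds, and $f$ is of type II.
\end{proof}

This proves Theorem \ref{main} for $m\geq3$.

\subsection{The case of surfaces}

\begin{lemma}\label{three}
If $m=2$, then in a suitable local coordinate one of the following holds:
\begin{itemize}
\item[(i)] $\phi=1$;
\item[(ii)] $\phi=\phi_0(w)+z\phi_1(w)$, where $\phi_0,\phi_1$ are linearly independent affine functions;
\item[(iii)] $B$ is a polynomial of degree at most two.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cF$ be the finite-dimensional space of vector fields $\<\xi,B\>\partial_z$, $\xi\in\fg^\C$. Let $\cF_0\subset\cF$ be the span of the fields $\phi(\cdot,w)\partial_z$. For fixed $w$, equation \eqref{E} shows that the components of
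$$[\phi\partial_z,B\partial_z]=(\phi B'-\phi_zB)\partial_z$$
lie in $\cF$. Thus $[\cF_0,\cF]\subset\cF$, and $\cF_0$ generates a Lie algebra $\mathfrak a\subset\cF$ under which $\cF$ is invariant.

By Lie's classification of the finite-dimensional algebras of holomorphic vector fields in one variable \cite[Chapter 2]{ol}, there is a local coordinate in which $\mathfrak a$ is spanned by the first one, two or three of the fields $\partial_z$, $z\partial_z$, $z^2\partial_z$. In the first case $\phi_z=0$, so the real function $\phi$ is constant. In the second, $\cF_0=\mathfrak a$ and $\phi_{zz}=0$, hence also $\phi_{ww}=0$, and (ii) holds. In the third, $\cF$ is a finite-dimensional $\mathfrak{sl}_2$-module. Then $\partial_z$ acts nilpotently, so $\cF$ consists of polynomial fields. Their degree is at most two because $[z^2\partial_z,z^j\partial_z]=(j-2)z^{j+1}\partial_z$.
\end{proof}

If $M$ is flat, we may assume (i). If $M$ is not flat and (iii) holds, then Proposition \ref{moebius} applies. For cases (i) and (ii) we use the following observation.

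\begin{lemma}\label{ideals}
Let a Lie algebra be generated by subspaces $\cA,\cB$ with $[\cA,\cB]\subset\cA+\cB$. Let $\cS,\cT$ be subspaces with $[\cA,\cS]\subset\cS$, $[\cB,\cT]\subset\cT$ and $[\cS,\cT]=0$. Then the ideals generated by $\cS$ and $\cT$ commute.
\end{lemma}
\begin{proof}
By induction and the Jacobi identity, $I=\sum_{j\geq0}(\ad\cB)^j\cS$ is invariant under $\ad\cA$. So $I$ is the ideal generated by $\cS$. The centralizer of $\cT$ is invariant under $\ad\cB$ and contains $\cS$, so it contains $I$. Finally, the centralizer of $I$ is an ideal containing $\cT$.
\end{proof}

\begin{proposition}\label{exotic}
In case (i) the immersion $f$ is of type III, and in case (ii) it is of type IV.
\end{proposition}
\begin{proof}
Set $n=1$ in case (i) and $n=2$ in case (ii). Differentiating \eqref{E} gives
\begin{equation}\label{diff}
2[A,B^{(n)}]=\phi B^{(n+1)}+(n-1)\phi_zB^{(n)},\qquad[A^{(n)},B^{(n)}]=0 .
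\end{equation}
Let $N_i$ be a nonflat irreducible factor with $B_i^{(n)}\neq0$, and let $J_i\subset\fg_i^\C$ be the ideal generated by the values of $B_i^{(n)}$. By \eqref{diff}, its conjugate and Lemma \ref{ideals}, we have $[J_i,\bar J_i]=0$. Hence $J_i\cap\bar J_i=0$, and $\fg_i$ has a nonzero ideal that is a complex semisimple Lie algebra. This is impossible in the compact type. So $\fg_i$ is a complex simple Lie algebra, which we identify with $J_i$, and $N_i=P(\fu_i)$.

Let $P=P(\fu)$ be the product of all such factors and of $\R^{n_0}$, and let $\chi$ be the component of $f$ in $P$. With the notation of Subsection \ref{complex}, the pair $a,b$ satisfies \eqref{E}. In each simple ideal $a^{(n)}=0$, because $A_i^{(n)}\in\bar J_i$.

\smallskip\noindent\emph{Case (i).}
If $B_i'=0$ for a nonflat factor, then $A_i$ and $B_i$ are constant and commute by \eqref{E}, so they cannot generate $\fg_i^\C$. Hence $N=P$. For $i\geq1$, $2a_i=e_i$ is constant, so $f_i=\exp(ze_i)o$ by \eqref{ode}. Then $\<B_i,B_i\>$ is constant by \eqref{metric}.

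In the Euclidean factor, \eqref{E} says that $B_0'=A_0'$ is a constant real vector $v$. The coefficient of $z^2$ in $\<B,B\>=0$ is $|v|^2$, so $v=0$. Thus $2a=e$ is constant and $f=\exp(ze)o$. Since $f$ is conformal, $(e,e)=0$, and since it is substantial, $e$ and $e^*$ generate $\fu^\C$.

\smallskip\noindent\emph{Case (ii).}
In the Euclidean factor, \eqref{diff} gives $\phi B_0'''+\phi_zB_0''=0$ for all $w$, so $B_0''=0$. Hence $a''=0$ in all of $\fu^\C$, and we can write
$$2a=\phi_0e+\phi_1h=\phi e+\phi_zy,\qquad y=h-ze,$$
with constant $e,h\in\fu^\C$. Then $2(\phi a'-\phi_wa)=\delta y$, where
$$\delta=\phi_1'\phi_0-\phi_0'\phi_1=\phi\phi_{zw}-\phi_z\phi_w$$
is a nonzero real constant. Comparing the coefficients of $\phi_0$ and $\phi_1$ in \eqref{E} yields
$$[e,b]=b'-\tfrac12\phi_1'y,\qquad[h,b]=zb'-b+\tfrac12\phi_0'y .$$
From these equations and their derivatives we obtain
\begin{align*}
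[h,[e,b]]&=zb''-\tfrac12\phi_0'e+\tfrac12z\phi_1'[h,e],\\
[e,[h,b]]&=zb''+\tfrac12z\phi_1'e-[e,b]-\tfrac12\phi_0'[h,e].
\end{align*}
Subtracting, we see that $C=[h,e]-e$ satisfies
$$[C,b]=\tfrac12\phi_wC,\qquad\mbox{and hence}\qquad[C,b'']=0 .$$
The first equation shows that the central component of $C$ is zero. By Lemma \ref{ideals}, $C$ commutes with the ideal generated by the values of $b''$, which is the semisimple part of $\fu^\C$. So $C=0$, that is, $[h,e]=e$.

By \eqref{theta}, $\phi A'-\phi_wA=\phi^2\alpha_f(\partial_w,\partial_z)-[A,B]$. At a point $w=\bar z$, the first term is real and lies in $\fp_{f(z)}$, while the second lies in $i\fk_{f(z)}$. Applying $\pi$ to the $P$-component, we get $y\in\fp_{\chi(z)}$. Define $\gamma$ by \eqref{chi}, fix $z_0$, and take $o=\gamma(z_0)^{-1}\chi(z_0)$ as base point. As $y=\Ad_\gamma h$, we have $h\in\fp_o$, that is, $h=h^*$. By \eqref{ab}, the maps $\chi$ and $\gamma o$ solve the same equation \eqref{ode}. Hence $\chi=\gamma o$.

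It remains to determine the nonflat factors with $B_i''=0$. Choose $Q$ with $Q(\Psi,\Psi)=\phi$, and let $F=\Psi/\sqrt\phi$. These components are of Moebius type. By Proposition \ref{spaceform} and Remark \ref{distinct}, they are maps $L_iF$ into space forms $\Q^{n_i}_{k_i}$, with distinct $t_i$. Since $B_i''=0$, the map $\Lambda^2L_i$ is not injective, so $G_{t_i}$ has rank three. Furthermore,
$$\<B_i,B_i\>=\frac{\phi^2Q(F_w,F_w)}{k_i}=\frac{2\phi\phi_{ww}-\phi_w^2}{4k_i}=-\frac{\phi_w^2}{4k_i}.$$
By \eqref{metric}, the contribution of $P$ to $\<B,B\>=0$ is $|h|^2\phi_w^2/4$. Therefore $|h|^2=\sum1/k_i$.

If no $k_i$ were positive, there would be no such factors, and $h=0$. Then $e=0$ and $f$ would be constant. So some $G_{t_i}$ is positive semidefinite, and the polynomial $\phi$ is nonnegative on all of $\C$. Since $\delta\neq0$, an affine change of $z$ and a rescaling give $\phi=1+|z|^2$. The preceding arguments are valid for this normalization too.

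Use coordinates $(x_0,z,x_\infty)$ on $\Le$ in which $\Psi=(1,z,|z|^2)$, and take $Q=x_0^2+|z|^2$. Then
$$G_t=x_0^2+(1+2t)|z|^2-2t\,x_0x_\infty,$$
which has rank three only for $t=0$. So there is exactly one such factor. It is $\Q^2_k$ with $k=|h|^{-2}$, and the corresponding component is $(1,z)/\sqrt{k\phi}$. Since $f$ is substantial, $e,e^*,h$ generate $\fu^\C$, and $f$ is of type IV.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Consequences}

\begin{corollary}\label{cor:red}
Let $N$ be a symmetric space. For an umbilical, non totally geodesic submanifold $M^m$ of $N$, let $N'$ be the smallest complete totally geodesic submanifold containing it.
\begin{itemize}
\item[(i)] If $m\geq3$, then $N'$ is covered by a product of space forms.
\item[(ii)] The same holds for all such surfaces of $N$ if and only if $N$ contains no totally geodesic $P(\fu)$ with $\fu$ simple of rank at least two. In particular, it holds when $N$ is of compact type.
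\item[(iii)] Whenever $N'$ is covered by a product of space forms, $\dim N'\leq(m+1)\operatorname{rank}N$. This bound is attained.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{main} and Remark \ref{exist}. In (iii), every de Rham factor of the universal cover of $N'$ has dimension at most $m+1$, and there are at most $\operatorname{rank}N$ of them. Equality holds for type I in a product of spheres $\Sf^{m+1}$.
\end{proof}

By contrast, $SL(n,\C)/SU(n)$ has rank $n-1$ and dimension $n^2-1$, and it contains substantial umbilical surfaces.

\begin{corollary}\label{cor:prod}
A substantial umbilical submanifold of positive codimension of a product of space forms is of type I or II, or else it is a surface of type III in $\R^{n_0}\times\Hy^3\times\dots\times\Hy^3$ with $n_0\leq2$.
\end{corollary}
\begin{proof}
If $P(\fu)$ is a product of space forms, all simple ideals of $\fu$ are $\mathfrak{su}(2)$. For type IV, formula \eqref{ab} then shows that $B$ has degree at most two, so Proposition \ref{moebius} applies. For type III, $\fz^\C$ is spanned by the central components of $e$ and $e^*$.
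\end{proof}

\begin{corollary}\label{cor:top}
The universal cover of a complete umbilical, non totally geodesic submanifold $M^m$ of a symmetric space is diffeomorphic to $\Sf^{m-d}\times\R^d$ for some $0\leq d\leq m$ with $d\neq m-1$.
\end{corollary}
\begin{proof}
Only type II needs comment. There $M_Q$ is diffeomorphic to $\Sf^m$, to $\R^m$, or to $\Sf^m\setminus\Sf^{d-1}\cong\Sf^{m-d}\times\R^d$ with $1\leq d\leq m-1$.
\end{proof}

\section{The congruence problem}

Two complete immersions $f,\tilde f$ into $N$ are \emph{congruent} if $\Phi\circ f=\tilde f\circ\nu$ for an isometry $\Phi$ of $N$ and an isometry $\nu$ of the domains. An isometry of $N$ permutes its isometric de Rham factors. So the class of an immersion of type I is given by $c$ and the $\lambda_i$, up to such permutations.

\subsection{Products of space forms}

\begin{theorem}\label{congII}
Let $N$ be the universal cover of $\Q^{n_1}_{k_1}\times\dots\times\Q^{n_r}_{k_r}$, where $\sum1/k_i=0$ and at most one $n_i$ equals one. The congruence classes of $m$-dimensional submanifolds of type II in $N$ are parametrized by the data
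$$\varepsilon\in\{0,1\},\qquad\mu_0\geq\mu_1\geq\dots\geq\mu_{m+1},\qquad t_1,\dots,t_r$$
that satisfy the following conditions:
\begin{itemize}
\item[(i)] the $t_i$ are distinct, $\sum t_i/k_i=1$, and $\mu_0=\mu_1$ if $\varepsilon=1$;
\item[(ii)] $\mu_1\leq t_i\leq\mu_0$ if $k_i>0$, and $t_i\leq\mu_{m+1}$ if $k_i<0$;
\item[(iii)] exactly $m+1-n_i$ of the $\mu_j$ equal $t_i$, or one more than this if $\varepsilon=1$ and $k_i>0$.
\end{itemize}
The data are taken modulo a common translation of all $\mu_j$ and $t_i$, and modulo permutations of isometric factors. A representative is given by
\begin{equation}\label{normal}
G_t=\varepsilon(x_0-x_1)^2+(\mu_0-t)x_0^2+\sum_{j=1}^{m+1}(t-\mu_j)x_j^2,
\end{equation}
where $\<x,x\>=-x_0^2+x_1^2+\dots+x_{m+1}^2$. If the family is nonempty, it depends on exactly
$$p-(r-2)m$$
parameters, where $p=\dim N-m$.
\end{theorem}
\begin{proof}
Isometries of $N$ correspond, up to deck transformations, to linear isometries of $\bigoplus W_i$ that permute the summands and preserve the product of the $\Q^{n_i}_{k_i}$. The image of $M_Q$ spans the Lorentzian subspace $L(\Le)$, and $k_i\<\,,\>_{W_i}$ pulls back to $G_{t_i}$. Conversely, $G_{t_i}$ determines $L_i$ up to an isometry of $W_i$. So two immersions are congruent if and only if, after permuting isometric factors, a Lorentz transformation takes the forms $G_{t_i}$ of one to those of the other.

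Choose $i$ with $k_i>0$. Then $G=G_{t_i}$ is positive semidefinite. Let $V$ be its kernel. If $V$ is nondegenerate in $\Le$, then $G$ is definite on $V^\perp$, and simultaneous diagonalization gives \eqref{normal} with $\varepsilon=0$. Otherwise, $V\subset u^\perp$ for some null vector $u\in V$. Then there is a vector $v$ with $\<u,v\>=1$ that is $G$-orthogonal to $u^\perp$. Adding a multiple of $u$, we make $v$ null. Since $G(v,v)>0$, rescaling $u$ and $v$ and diagonalizing $G$ on $\spa\{u,v\}^\perp$ gives \eqref{normal} with $\varepsilon=1$ and $\mu_0=\mu_1=t_i$. The $\mu_j$ are the roots of $\det G_t$, and $\varepsilon$ records whether the operator $Q$ is diagonalizable. So the normal form is unique up to the stated translation.

The signature and rank of $G_t$ can be read from \eqref{normal}. For $\varepsilon=1$, note that the block in $x_0,x_1$ has determinant $-(t-\mu_0)^2$. The conditions imposed in the definition of type II then become (i)--(iii).

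Finally, let $\varepsilon=0$. Those $\mu_j$ that differ from all $t_i$ can be varied freely, and so can the $t_i$, subject to one linear equation. After removing the translation, the number of parameters is
$$(m+2)-\sum_i(m+1-n_i)+r-2=\dim N-(r-1)m=p-(r-2)m .$$
The data with $\varepsilon=1$ have one parameter fewer. If they exist, so do data with $\varepsilon=0$, as one sees by slightly lowering the last $\mu_j$ that equals $\mu_0$.
\end{proof}

\begin{remark}
For $r=2$ there are $p$ parameters, and $n_i\leq m+1$ gives $p\leq\min\{n_1,n_2\}+1$. These are the parameter count and the codimension bound of \cite{jt}. For an example with three factors, take $m=2$ and $\mu_0=t_1>\mu_1=t_2>\mu_2=\mu_3=t_3$. This gives a one-parameter family of substantial umbilical surfaces in $\Sf^2\times\Sf^2\times\R$.
\end{remark}

\subsection{The surfaces of types III and IV}

\begin{proposition}\label{congIII}
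Two surfaces of type III in $P(\fu)$ are congruent if and only if an isometric automorphism of $\fu$ takes $\C e$ to $\C\tilde e$ or to $\C\tilde e^*$. Two surfaces of type IV in $\Q^2_k\times P(\fu)$ are congruent if and only if such an automorphism takes $(e,h)$ to $(\tilde e,\tilde h)$ or to $(\tilde e^*,-\tilde h)$.
\end{proposition}
\begin{proof}
The geodesic symmetry at $o$, combined with $z\mapsto-\bar z$, replaces $(e,h)$ by $(e^*,-h)$. The substitution $z\mapsto\lambda z$ replaces $e$ by $\lambda e$, where $|\lambda|=1$ in type IV. In that type, the same effect is produced by an automorphism $\Ad\exp(ish)$. These changes of $z$ act on the spherical component by isometries. Hence the conditions are sufficient.

Conversely, suppose that $\Phi\circ f=\tilde f\circ\nu$. A surface of type III is an orbit, and every isometry of the cigar fixes $0$. So by the operations above we may assume that $\nu$ is the identity. Then $\Phi$ fixes $o$ and takes $A,B$ to $\tilde A,\tilde B$. As shown in Subsection \ref{complex}, $J$ is the ideal generated by $B'(0)$ in type III and by $B''(0)$ in type IV. So $\Phi$ preserves $J$, and its action on $P$ comes from an isometric automorphism of $\fu$. This automorphism takes $2a=e+wh$ to $2\tilde a=\tilde e+w\tilde h$.
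\end{proof}

Write $e=u_1+iu_2$ with $u_1,u_2\in\fu$. The condition $(e,e)=0$ says that $u_1$ and $u_2$ are orthogonal and of equal length. So the proposition takes the following form for flat surfaces.

\begin{corollary}
The congruence classes of complete substantial flat umbilical surfaces of $P(\fu)$ correspond bijectively to the two-dimensional subspaces that generate $\fu$, modulo isometric automorphisms. If $\fu$ is semisimple of rank at least two, they depend on $\dim\fu-4$ parameters.
\end{corollary}
\begin{proof}
Only the count remains to be proved. The generating planes form an open subset of the Grassmannian, which has dimension $2\dim\fu-4$, and this subset is dense by Remark \ref{exist} and analyticity. If $0\neq x\in\fu$ preserves such a plane, then $[x,e]=\lambda e$ with $\lambda\neq0$, so $e$ is nilpotent. A generic null $e$ is not nilpotent, since a Cartan subalgebra of $\fu^\C$ contains nonzero null vectors. Hence the generic stabilizer is finite.
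\end{proof}

For $\Hy^3\times\Hy^3$ this gives the two parameters found in \cite{ot}. For $SL(n,\C)/SU(n)$ with $n\geq3$ it gives $n^2-5$ parameters.

\end{document}
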